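\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{enumeratea}{\begin{enumerate}[label=\textup{\alph*)},leftmargin=2em,itemsep=.5ex]}{\end{enumerate}}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\qcon}{q_{\mathrm{con}}}
\newcommand{\qpr}{q_{\mathrm{pr}}}
\DeclareMathOperator{\bin}{Bin}
\DeclareMathOperator{\ber}{Ber}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title[Duplication-divergence with complementation]{Duplication-divergence random graphs with complementation:\\ Giant Components and Connectivity}
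\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the duplication-mutation-complementation model of V\'azquez, Flammini, Maritan and Vespignani has a giant component. In this model a uniformly chosen vertex is duplicated, each neighbor loses its edge to one of the two copies with probability $q$, and the copies are joined with probability $r<1$. A component of linear size exists if and only if $q<q_c$, where $q_c\approx0.4675$ solves $1-q+2\log(1-q/2)=0$. For $r>0$, the total density of such components jumps from one to zero at $q_c$. The graph has a positive probability of never disconnecting if and only if $q\le\qcon\approx0.2998$. When $r=0$ and isolated vertices are discarded, the threshold for a giant component moves to $\qpr\approx0.5403$. All three thresholds are explicit, and the results extend to unequal divergence of the two copies. The proofs combine reset-and-growth chains for the degree of a tagged vertex with an estimate showing that vertices of large degree stay connected to their relatives.
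\end{abstract}

\maketitle
\setcounter{tocdepth}1\tableofcontents

\section{Introduction}\label{sec:intro}

Most rigorous work on duplication graphs assumes that the original vertex keeps all its edges. There are three reasons to drop this assumption.
\begin{itemize}[leftmargin=1em]
\item \textbf{Complementation.} After a gene is duplicated, both copies mutate, and a function may be lost by either one provided that the other retains it~\cite{Force}. V\'azquez, Flammini, Maritan and Vespignani~\cite{VFMV} turned this principle into a model of protein interaction networks, now called the \emph{duplication-mutation-complementation} (DMC) model.
\item \textbf{Use in inference.} Middendorf, Ziv and Wiggins~\cite{MZW} found that DMC described the fruit fly network best among the growth mechanisms they compared. It is also used to reconstruct ancestral networks~\cite{NK}.
\item \textbf{Fragmentation.} When the original can lose edges, one duplication can cut a component into two large pieces. Borrelli~\cite{Bor24,Bor26} has studied the resulting components and their percolation transition by simulation and rate equations, both with and without the isolated vertices.
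\end{itemize}
This leads to a basic question, which to our knowledge has had no rigorous answer:
\[
\emph{For which parameters does the DMC graph have a giant component?}
\]
We answer it for all parameters. We also find the threshold for connectivity, and the threshold for a giant component among the non-isolated vertices when copies are never joined. Each critical point is included.

Our starting point is the method that Dey, Maitra, Manthripragada and Terlov~\cite{DMMT} use for the model in which the original keeps its edges. They encode the graph by independent marks on a genealogy, and follow a typical vertex by a reset-and-growth Markov chain. In the DMC model, recurrence of such a chain forces the graph to fall apart. The converse needs a new argument, because a vertex of huge degree eventually shares no neighbor with a typical cousin. That argument is Proposition~\ref{prop:sound}.

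\subsection{Organization of the paper}
The model and the theorems are in Section~\ref{sec:main}, and earlier work is discussed in Section~\ref{sec:lit}. Section~\ref{sec:chain} analyzes the tagged chains. Section~\ref{sec:crit} passes from large degrees to connectivity. Section~\ref{sec:giant} proves the results on the full graph, and Section~\ref{sec:pruned} those on its non-isolated part.

\section{Model definition and main results}\label{sec:main}

\subsection{Model definition}
Fix a \emph{divergence probability} $q\in(0,1)$, an \emph{asymmetry} $\sigma\in(0,1)$ and a \emph{link probability} $r\in[0,1)$. Start from a finite connected \emph{seed} graph with at least two vertices, and repeat the following step.
\begin{itemize}
\item Choose a vertex $v$ uniformly and replace it by two children $v0$ and $v1$, each joined to all neighbors of $v$.
\item Independently for each neighbor $z$, delete $\{v0,z\}$ with probability $q\sigma$, delete $\{v1,z\}$ with probability $q(1-\sigma)$, or keep both edges with probability $1-q$.
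\item Independently, join $v0$ to $v1$ with probability $r$.
\end{itemize}
Let $G_n$ be the graph when it has $n$ vertices. Write $L_1(n)\ge L_2(n)\ge\cdots$ for its component sizes, padded with zeros, and $N^+(n)$ for its number of non-isolated vertices.

\begin{rem}
The model of~\cite{VFMV} is the case $\sigma=1/2$, and the parameter $\sigma$ is from~\cite{Bor24}. The excluded value $\sigma=0$ gives the model of~\cite{DMMT}. We exclude $r=1$ because the graph is then always connected.
\end{rem}

Put $p:=1-q$, $\rho_0:=1-q\sigma$ and $\rho_1:=1-q(1-\sigma)$. Child $i$ inherits a given edge with probability $\rho_i$, and $\rho_0+\rho_1=1+p$. All thresholds come from the strictly convex function
\begin{equation}\label{eq:Lambda}
\Lambda(\alpha):=p\alpha+\rho_0^\alpha+\rho_1^\alpha-1 .
\end{equation}
For fixed $\sigma$, define three values of $q$ by
\[
\qcon:\ \min_{\alpha\le0}\Lambda(\alpha)=0,\qquad\quad q_c:\ \Lambda'(0)=0,\qquad\quad \qpr:\ \Lambda'(1)=0 .
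\]
Each equation has one root in $(0,1)$. Indeed, $\Lambda(\alpha)$ increases with $q$ for $\alpha<0$, and $\Lambda'(0)$ decreases with $q$. Also $\Lambda'(1)$ is convex in $q$, positive at $q=0$ and negative at $q=1$. Since $\Lambda(0)=1$, convexity of $\Lambda$ gives $\qcon<q_c<\qpr$. For $\sigma=1/2$,
\[
\qcon\approx0.2998,\qquad q_c\approx0.4675,\qquad \qpr\approx0.5403 .
\]

\subsection{The giant component}
Our main result says that the threshold is $q_c$, whatever the seed and the link probability.

\begin{thm}[Giant components]\label{thm:giant}
The limits $m_k:=\lim_{n}L_k(n)/n$ exist almost surely.
\begin{enumeratea}
\item If $q\ge q_c$, then $m_1=0$ almost surely. If $q>q_c$, there is $\eps>0$ such that almost surely $L_1(n)\le n^{1-\eps}$ for all large $n$.
\item If $q<q_c$, then $m_1>0$ almost surely. For $r>0$ we have $\sum_km_k=1$ almost surely. For $r=0$ we have $N^+(n)/n\to\sum_km_k$ almost surely, and if the seed is a single edge, then
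\[
\E\sum_k m_k=1+\frac{\log(\rho_0\rho_1)}{1-q}.
\]
\end{enumeratea}
\end{thm}

We prove this in Section~\ref{ssec:pf-giant}. The expected average degree grows like $n^{1-2q}$ for $q<1/2$~\cite{VFMV}. So for $q_c\le q<1/2$ the graph densifies without having a giant component. The value $q=0.7$ used for the yeast network in~\cite{VFMV} falls under part a).

\subsection{Connectivity}
Components never merge, so a disconnected graph stays disconnected.

\begin{thm}[Connectivity]\label{thm:conn}
The probability that every $G_n$ is connected is positive if and only if $q\le\qcon$. If $q>\qcon$, the number of components tends to infinity almost surely. If $\qcon<q<q_c$ and $r>0$, then almost surely $m_k>0$ for every $k$.
\end{thm}

The proof is in Section~\ref{ssec:pf-conn}. In the last regime there are infinitely many giant components.

\subsection{The pruned graph}
When $r=0$, isolated vertices have only isolated descendants, and they are commonly discarded~\cite{IKY,Bor26}. Up to a time change, this \emph{pruned} process is the non-isolated part of $G_n$. Put
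\[
\beta:=\min_{0\le\alpha\le1}\Lambda(\alpha).
\]

\begin{thm}[Giant components after pruning]\label{thm:pruned}
Let $r=0$, and let the seed be a single edge.
\begin{enumeratea}
\item If $q<\qpr$, then for every $\eps>0$,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\pr\bigl(L_1(n)+\dots+L_k(n)\le(1-\eps)N^+(n)\bigr)=0 .
\]
In particular $N^+(n)/L_1(n)$ is tight. Moreover $\log L_1(n)/\log n\to\beta$ in probability.
\item If $q\ge\qpr$, then $L_1(n)/N^+(n)\to0$ in probability.
\end{enumeratea}
The comparisons with $N^+$ remain true if the graph is observed instead when it first has $n$ non-isolated vertices.
\end{thm}

Section~\ref{sec:pruned} contains the proof. We do not treat pruning with $r>0$, and for $q>q_c$ we identify the exponent of $L_1(n)$ only in the setting of part a).

\subsection{Outline of the proofs}
\begin{enumerate}[label=\arabic*),leftmargin=2em,itemsep=.5ex]
\item \textbf{Tagged chains (Section~\ref{sec:chain}).} Along a line of descent sampled with bias $\alpha$, the degree is a reset-and-growth chain whose logarithm has drift $\Lambda'(\alpha)$. Typical vertices correspond to $\alpha=0$ and endpoints of typical edges to $\alpha=1$. Negative $\alpha$ selects lines of small degree.
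\item \textbf{From degrees to connectivity (Section~\ref{sec:crit}).} Below each vertex we find a regular tree of descendants that inherit edges well. If the vertex has large degree, descendants of its neighbors keep this tree in one component forever. They also tie it to the trees chosen one time step later.
\item \textbf{Counting (Sections~\ref{sec:giant} and~\ref{sec:pruned}).} Lines with exponentially growing degree therefore fall into countably many classes that never separate. In the pruned graph a typical vertex may have small degree, but it has a neighbor on such a line.
\end{enumerate}

\subsection{Notation}
Positive constants $c,C$ may depend on the parameters and the seed, and may change from line to line. The degree of $v$ is $d(v)$. We set
\[
\chi:=\rho_0^2+\rho_1^2-1=\Lambda(2)-\Lambda(1),\qquad \chi_+:=\max\{\chi,0\}.
\]
Note that $\Lambda(1)=2p$. By convexity $\chi>\Lambda'(1)$, so $\chi>0$ whenever $q\le\qpr$.

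\section{Related literature}\label{sec:lit}

\subsection*{Models in which both copies diverge}
Moments of the degrees in the DMC model are studied in~\cite{VFMV}, and clique counts in~\cite{IKMY}. The closest work to ours is that of Borrelli~\cite{Bor24,Bor26}, whose treatment of the largest component is numerical and heuristic. Georgakopoulos and Haslegrave~\cite{GH} give rigorous results on a different splitting process, in which each edge passes to exactly one child and new edges join the two children.

\subsection*{Models in which the original keeps its edges}
For $\sigma=0$, the tagged degree chain was studied by Knudsen and Wiuf~\cite{KW}, Jordan~\cite{Jordan}, and Barbour and Lo~\cite{BL}. Dey et al.~\cite{DMMT} obtain its stationary tail and the local limit of the graph when $r>0$. We adapt their marked genealogy, their drift estimates and their backward martingale.

At $\sigma=0$ the equations for $q_c$ and $\qpr$ become $pe^p=1$ and $p=1/e$. The first is the threshold of Hermann and Pfaffelhuber~\cite{HP} for a positive density of non-isolated vertices, and the formula in Theorem~\ref{thm:giant} reduces to theirs. The second is the threshold for Jordan's degree-biased chain. For $\sigma=r=0$ all non-isolated vertices automatically lie in one component, so the main difficulty of this paper does not arise. Degrees and isolated vertices under other forms of edge deletion are studied in~\cite{HP2,LRZ}.

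\subsection*{Branching process tools}
We use the standard spine change of measure~\cite{Lyons} and Lyapunov functions in the style of Lamperti~\cite{Lamperti}. The method for finding regular subtrees comes from Chayes, Chayes and Durrett~\cite{CCD}, who applied it to connectivity in fractal percolation, and from Pakes and Dekking~\cite{PD}.

\section{The tagged reset-and-growth chains}\label{sec:chain}

\subsection{The marked genealogy}
Let every vertex split at rate one. Write $V_t$ for the vertex set at time $t$ and $\cF_t$ for the history. The graphs $G_n$ form the jump chain, which is independent of the holding times. The genealogy is a Yule forest, and $e^{-t}|V_t|\to W\in(0,\infty)$ almost surely.

Give each ordered pair $(v,z)$ of vertices of the genealogy an independent mark $M(v,z)$, equal to $\{0,1\}$, $\{0\}$ or $\{1\}$ with probabilities $p$, $\rho_0-p$ and $\rho_1-p$. If $z$ is adjacent to $v$ when $v$ splits, then $z$ is joined to $vi$ exactly when $i\in M(v,z)$. Links use separate independent variables. We will often use two facts, both immediate by induction over the splits.
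\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{F1} If two vertices are in the same component, so were their ancestors at every earlier time.
\item\label{F2} Every edge has at least one descendant edge at every later time.
\end{enumerate}

A step from $v$ to $vi$ has \emph{type} $i$. The \emph{weight} of a descendant $x$ of $y$, denoted $\omega(y,x)$, is the product of the $\rho_i$ over the steps from $y$ to $x$. For $v\in V_t$ with ancestor $y\in V_0$, put $S_t(v):=pt+\log\omega(y,v)$.

A \emph{ray} is an infinite line of descent. Two rays are \emph{equivalent} if their vertices are in the same component at all times. By~\ref{F1}, it suffices to check this along a sequence of times tending to infinity. A ray is \emph{heavy} if its degree $D_t$ satisfies $\liminf_t t^{-1}\log D_t>0$.

\subsection{A tagged vertex}
Let $\pr^\alpha_y$ be the law of the process with a distinguished line starting at $y\in V_0$, which takes steps of type $i$ at rate $\rho_i^\alpha$. All other vertices split at rate one, and the marks keep their law. For any nonnegative functional $F$ of the history and a line up to time $t$,
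\begin{equation}\label{eq:mto}
\E\sum_{v\in V_t}e^{\alpha S_t(v)}F(v)=e^{\Lambda(\alpha)t}\sum_{y\in V_0}\E^\alpha_yF .
\end{equation}
To see this, follow a line by fair coin tosses. It takes steps of each type at rate $1/2$, and reaches a given descendant $v$ in generation $j$ with probability $2^{-j}$. Weighting by $2^j\omega(y,v)^\alpha$ changes the rates to $\rho_i^\alpha$ and gives total mass $e^{(\rho_0^\alpha+\rho_1^\alpha-1)t}$.

Under $\pr^\alpha$, the process $S_t$ along the line is a L\'evy process with mean $\Lambda'(\alpha)t$. The degree $D_t$ is the reset-and-growth chain with generator
\[
\cL_\alpha f(k)=pk\bigl(f(k+1)-f(k)\bigr)+\sum_{i=0,1}\rho_i^\alpha\Bigl(\E f\bigl(\bin(k,\rho_i)+\ber(r)\bigr)-f(k)\Bigr).
\]
When only this chain matters, the subscript of $\pr^\alpha$ denotes its initial state.

\begin{lem}\label{lem:drift}
Let $\ell:=\log(k+2)$ and $f_\gamma(k):=(k+2)^\gamma\sqrt\ell$. For real $\alpha,\gamma$, as $k\to\infty$,
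\[
\frac{\cL_\alpha f_\gamma(k)}{(k+2)^\gamma}=\bigl(\Lambda(\alpha+\gamma)-\Lambda(\alpha)\bigr)\sqrt\ell+\frac{\Lambda'(\alpha+\gamma)}{2\sqrt\ell}-\frac{\Lambda''(\alpha+\gamma)}{8\ell^{3/2}}+O(\ell^{-5/2}).
\]
\end{lem}
\begin{proof}
The growth term contributes $p\gamma\sqrt\ell+p/(2\sqrt\ell)+O(\sqrt\ell/k)$. A reset of type $i$ lands at $\rho_ik+O(k^{2/3})$, except with probability $O(e^{-ck^{1/3}})$. It therefore contributes
\[
\rho_i^{\alpha+\gamma}\sqrt{\ell+\log\rho_i}-\rho_i^\alpha\sqrt\ell+O(k^{-1/3}\sqrt\ell).
\]
Expand the square root to second order and add the terms.
\end{proof}

\begin{lem}[Recurrence]\label{lem:rec}
If $\Lambda'(\alpha)\le0$, then $\pr^\alpha$-almost surely $D_t=0$ at arbitrarily large times. If $\Lambda'(0)<0$, then for each fixed $k$,
\[
\pr^0_k\bigl(D_s>0\text{ for all }s\in[t/2,t]\bigr)=O(e^{-ct}).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:drift}, $\cL_\alpha f_0\le0$ outside a finite set. Since $f_0\to\infty$, the chain is in that set at arbitrarily large times. From there it reaches $0$ within unit time with probability bounded below, because $r<1$ and $\rho_i<1$. This proves the first claim.

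If $\Lambda'(0)<0$, take $\gamma>0$ with $\Lambda(\gamma)<1$. Then $\cL_0f_\gamma\le-cf_\gamma$ outside a finite set. Hence $\sup_t\E^0_kf_\gamma(D_t)<\infty$, and the hitting time $\tau$ of the set satisfies $\E^0_ke^{c\tau}\le Cf_\gamma(k)$. The number of attempts needed to reach $0$ from the set has a geometric tail, and the times between attempts have a uniformly bounded exponential moment. So the same bound, with a smaller $c$, holds for the hitting time of $0$. Apply it from time $t/2$.
\end{proof}

\begin{lem}[Growth]\label{lem:growth}
\leavevmode
\begin{enumeratea}
\item If $r=0$, then
\begin{equation}\label{eq:surv}
\pr^\alpha_1(D_t>0\mid S)=\Bigl(e^{-S_t}+p\int_0^te^{-S_s}\,ds\Bigr)^{-1}.
\end{equation}
\item If $r=0$ and $\Lambda'(\alpha)>0$, then $\pr^\alpha_1(t^{-1}\log D_t\to\Lambda'(\alpha)\mid S)>0$ almost surely, and $\pr^\alpha_1(D_t>0\text{ for all }t)=\Lambda'(\alpha)/p$.
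\item If $\Lambda'(\alpha)>0$, then $\pr^\alpha$-almost surely either the line is heavy, or $r=0$ and $D_t=0$ eventually.
\end{enumeratea}
\end{lem}
\begin{proof}
a) Given $S$, the edges at the line form a branching process. Let $\pi_s$ be the probability that one edge at time $s$ has a descendant at the line at time $t$. Between resets $-\pi'=p\pi(1-\pi)$, and at a reset of type $i$ we have $\pi_{s-}=\rho_i\pi_s$. So $e^{-S_s}/\pi_s$ is continuous with derivative $-pe^{-S_s}$. Integrate and use $\pi_t=1$.

b) Given $S$, the process $e^{-S_t}D_t$ is a mean-one martingale. Adding the contributions of births and resets bounds its variance by $p\int_0^\infty e^{-S_s}ds+\sum_{\text{resets }s}e^{-S_s}$. This is finite because $S_t/t\to\Lambda'(\alpha)>0$. The limit is therefore positive with positive conditional probability.

The second claim is a known identity for exponential functionals~\cite{BY}. The process $I_t:=\int_t^\infty e^{S_t-S_s}ds$ is stationary, $I_t\ge1/p$, and
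\[
\int_0^t\frac{ds}{I_s}=S_t-\log I_t+\log I_0 .
\]
Divide by $t$ and use bounded convergence to get $\E^\alpha(1/I_0)=\Lambda'(\alpha)$. Then let $t\to\infty$ in~\eqref{eq:surv}.

c) By b) and monotonicity, the probability that the line is heavy is bounded below over all initial states $k\ge1$, and over all $k\ge0$ if $r>0$. L\'evy's zero--one law gives the claim.
\end{proof}

Biggins' theorem~\cite{Biggins} says that the martingale $e^{-\Lambda(\alpha)t}\sum_{v\in V_t}e^{\alpha S_t(v)}$ converges in $L^1$ to an almost surely positive limit when
\begin{equation}\label{eq:biggins}
\alpha\Lambda'(\alpha)<\Lambda(\alpha).
\end{equation}
Its $L\log L$ hypothesis holds here because the martingale is square integrable at each fixed time. Restricting the sum to the descendants of a vertex defines a nonzero measure $\mathsf W_\alpha$ on rays. By~\eqref{eq:mto},
\begin{equation}\label{eq:rays}
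\E\int F\,d\mathsf W_\alpha=\sum_{y\in V_0}\E^\alpha_yF .
\end{equation}
Thus, under~\eqref{eq:biggins}, every $\pr^\alpha$-almost sure property holds for $\mathsf W_\alpha$-almost every ray.

\subsection{A tagged edge}
In this subsection $r=0$ and the seed is an edge, so the graph is bipartite. The proof of~\eqref{eq:mto} also applies to lines of edges. At each split of an endpoint, choose a side $i$ by a fair coin, and weight by twice the indicator that the mark contains $i$. The total mass is $e^{2pt}$. Under the normalized law, each endpoint takes steps of type $i$ at rate $\rho_i$, and such a step duplicates the tagged edge with probability $p/\rho_i$.

The endpoint degrees $(X_t,Y_t)$ form a Markov chain. Splits of other neighbors increase $X$ by one at rate $p(X-1)$. A step of type $i$ of the first endpoint sends $X$ to $1+\bin(X-1,\rho_i)$, and adds one to $Y$ if it duplicates the tagged edge. The remaining transitions are symmetric. Each coordinate alone has generator
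\[
\widehat\cL f(k)=p(k+1)\bigl(f(k+1)-f(k)\bigr)+\sum_i\rho_i\Bigl(\E f\bigl(1+\bin(k-1,\rho_i)\bigr)-f(k)\Bigr).
\]

\begin{lem}\label{lem:edge}
If $q\ge\qpr$, then almost surely $(X_t,Y_t)=(1,1)$ at arbitrarily large times.
\end{lem}
\begin{proof}
Since $p<\rho_i<1$, the state $(1,1)$ is accessible from every state. So it suffices to find a function that tends to infinity and has nonpositive drift outside a finite set. As in Lemma~\ref{lem:drift},
\[
\widehat\cL k^\gamma=\bigl(\Lambda(1+\gamma)-\Lambda(1)+o(1)\bigr)k^\gamma .
\]
For $q>\qpr$ we can take $X^\gamma+Y^\gamma$ with $\gamma>0$ small.

Let $q=\qpr$, and put $a:=\Lambda''(1)$ and $H_k:=\sum_{j=1}^k1/j$. We have
\[
\E H_{1+\bin(k-1,\rho)}\ge\E H_{\bin(k,\rho)}=\int_0^\rho\frac{1-(1-x)^k}{x}\,dx>H_k+\log\rho ,
\]
so $\widehat\cL H_k>\Lambda'(1)=0$ for every $k\ge1$. Binomial concentration gives $\widehat\cL H_k^2=a+O(k^{-1/4})$. Since $\Lambda(4/5)>\Lambda(1)$, it follows that $\widehat\cL(H_k^2-k^{-1/5})\le a$ for large $k$. Hence, if $A$ is large enough,
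\[
g(k):=H_k^2-k^{-1/5}-AH_k+A^2+3
\]
satisfies $g\ge2$ and $\widehat\cL g\le a$ for all $k\ge1$.

The process $R:=g(X)+g(Y)$ has drift at most $2a$. A step of type $i$ of the first endpoint changes it by $2H_X\log\rho_i+O(1)$, except with probability $O(1/X)$. So its squared jumps, weighted by their rates, sum to at least $4aR-O(\sqrt R)$. The corresponding sum of the cubes of its positive jumps is $O(1)$. The function $\phi(R):=\sqrt{\log R}$ has $\phi'>0$, $\phi''<0$ and $0<\phi'''\le CR^{-3}$. By Taylor's formula, its drift is at most
\[
2a\bigl(\phi'(R)+R\phi''(R)\bigr)+O(R^{-3/2})=-\frac{a}{2R(\log R)^{3/2}}+O(R^{-3/2}),
\]
which is negative for large $R$.
\end{proof}

\section{A criterion for lasting connection}\label{sec:crit}

Throughout this section we assume $\chi>0$.

\subsection{Regular trees}
\begin{lem}\label{lem:block}
There are $T>0$, $w\in(0,1)$ and an integer $b\ge100$ with $bw^2\ge8$ such that, with probability at least $0.9$, a vertex has at least $2b$ descendants of weight at least $w$ after time $T$. Moreover $we^{pT}\ge8$.
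\end{lem}
\begin{proof}
Let $n_t(x)\le e^t$ be the expected number of descendants of weight at least $x$ after time $t$. By~\eqref{eq:mto} with $\alpha=2$, we have $\int_0^12x\,n_t(x)\,dx=e^{\chi t}$. If $n_t(x)\le x^{-2}$ for all $x$, the integral is at most $1+t$. As $\chi>0$, there are $t_0$, $w_0\le1$ and $B$ with $n_{t_0}(w_0)>B>w_0^{-2}$.

The descendants whose weight is at least $w_0$ over each successive period of length $t_0$ form a Galton--Watson process with finite variance. With positive probability its $k$th generation exceeds $B^k$ for all large $k$. To raise this probability, first wait for a time $t_1$. If $t_1$ is large and $w_1$ is small, then with probability at least $0.99$ there are as many vertices of weight at least $w_1$ as we wish, and they start independent copies of the process. For large $k$, take $T=t_1+kt_0$, $w=w_1w_0^k$ and $b=\lfloor B^k/2\rfloor$.

Finally, the expected total weight after time $T$ is $e^{pT}$, and it is at least $bw$. Thus $we^{pT}\ge bw^2\ge8$.
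\end{proof}

Fix these constants. A \emph{grid vertex} is a vertex together with a time $jT$, $j\ge0$, at which it is alive. Its \emph{successors} are its descendants at time $(j+1)T$, where a vertex that has not split counts as its own descendant. A grid vertex is \emph{regular} if it is the root of an infinite $b$-ary tree in which the children of each node are successors of weight at least $w$ relative to that node. For each regular vertex we fix one such \emph{regular tree}, as a function of the genealogy below it.

A grid vertex is regular with probability at least $0.8$. Indeed, $0.9\,\pr(\bin(2b,0.8)\ge b)\ge0.8$, so the bound holds for trees of every finite depth by induction. Compactness gives an infinite tree.

\begin{lem}\label{lem:perc}
Suppose each node of a $b$-ary tree opens a random set of its children, independently of the other nodes, and each child is opened with probability at least $w^2$. Then an infinite open path from the root exists with probability at least $1/b$.
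\end{lem}
\begin{proof}
Suppose each node has an open path of length $n$ below it with probability at least $1/b$. If a node opens $Z$ children, its probability for length $n+1$ is at least
\[
\E\bigl(1-(1-1/b)^Z\bigr)\ge\frac{\E Z}{b}\bigl(1-(1-1/b)^b\bigr)\ge\frac1b ,
\]
by concavity and $\E Z\ge8$. The claim follows by induction and compactness.
\end{proof}

\subsection{Bridges}
We say that a vertex $v$ \emph{bridges} two regular trees if, at every grid time at which both trees have nodes, some descendant of $v$ is adjacent to a node of each.

In the next two lemmas, $y$ is a grid vertex. We condition on the history up to its time and on the entire genealogy below it. Given this information, distinct neighbors of $y$ have independent genealogies. The edges from their descendants to those of $y$ use disjoint sets of fresh marks.

\begin{lem}\label{lem:bridge}
Let $x,x'$ be regular descendants of $y$, possibly at different grid times, with neither descending from the other. Each neighbor $v$ of $y$ bridges their regular trees with probability at least $c\,\omega(y,x)\omega(y,x')$, independently of the other neighbors.
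\end{lem}
\begin{proof}
With probability at least $0.8$, the vertex $v$ is regular. Condition on its genealogy as well. We expose three disjoint families of marks.

First expose the marks $M(z,u)$ for which $z$ descends from $v$ and $u$ is the current vertex, when $z$ splits, of the line from $y$ to $x$ or of the line from $y$ to $x'$. Each line is used only up to the grid time of its endpoint. Open a child in the regular tree of $v$ if, at each split on the segment leading to it, these marks contain the side taken by the segment. There are at most two marks per split, so a child is open with probability at least $w^2$. By Lemma~\ref{lem:perc}, there is an open ray $\zeta$ with probability at least $1/b$. Fix one.

Next expose the marks $M(u,z)$ at the splits of the two lines, where $z$ is the current vertex of $\zeta$. They pass the edge along both lines with probability at least $p\,\omega(y,x)\omega(y,x')$, the factor $p$ accounting for the split where the lines part. On this event each of $x$ and $x'$ is adjacent to $\zeta$ at its own grid time.

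Finally, open a child in the regular tree of $x$ if the marks between its segment and the simultaneous segment of $\zeta$ would transmit an edge along both. This has probability at least $w^2$. Different nodes use disjoint sets of marks, none of which has been exposed. With probability at least $1/b$, some ray of this tree therefore stays adjacent to $\zeta$ forever. The same holds independently for $x'$.

This proves the bound with $c=0.8\,pb^{-3}$.
\end{proof}

\begin{lem}\label{lem:tree}
Let $x$ be a regular descendant of $y$. All rays of its regular tree are equivalent, except with probability at most $C\exp(-c\,d(y)\omega(y,x))$.
\end{lem}
\begin{proof}
Call a vertex \emph{external} if it descends from a neighbor of $y$. Put $k_0:=d(y)\omega(y,x)/2$. We may assume $k_0\ge1$. For each edge at $y$, follow one surviving copy whenever the far endpoint splits. This copy reaches $x$ with probability $\omega(y,x)$. So $x$ has at least $k_0$ external neighbors, except with probability $e^{-ck_0}$.

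Suppose a node of the tree has $k$ external neighbors. The number of external neighbors of a given child is a sum of $k$ independent nonnegative variables, each with mean at least $we^{pT}\ge8$ and second moment at most $2e^{2T}$. It is therefore at least $2k$, except with probability $e^{-ck}$. Also apply Lemma~\ref{lem:bridge} to this node and its external neighbors. The subtrees of any two of its children are bridged, except with probability $e^{-ck}$.

By a union bound, all pairs of sibling subtrees are bridged, except with probability
\[
C\sum_{i\ge0}b^{i+2}e^{-c2^ik_0}\le C'e^{-ck_0}.
\]
On this event, fix a level $n$. Downward induction on $i\le n$ shows that the level-$n$ nodes below any level-$i$ node lie in one component. Take $i=0$ and let $n\to\infty$.
\end{proof}

\subsection{Sound vertices}
\begin{defn}
For a grid vertex $y$, let $x(y)$ be a regular descendant of largest weight, with ties broken by a fixed rule. The \emph{anchor} $\cA(y)$ is the set of rays of the regular tree of $x(y)$. We call $y$ \emph{sound} if all rays in the anchors of $y$ and of its successors are equivalent.
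\end{defn}

The vertex $x(y)$ exists almost surely. Indeed, each of the $2^g$ descendants of $y$ in generation $g$ has, independently, probability at least $0.8e^{-T}$ of reaching the next grid time unsplit and being regular there. Their weights are at least $\min\{\rho_0,\rho_1\}^g$. Consequently
\begin{equation}\label{eq:anchor}
\pr\bigl(\omega(y,x(y))<1/s\bigr)\le Ce^{-cs^c},\qquad s\ge1 .
\end{equation}

\begin{prop}\label{prop:sound}
For every $A>0$ there is $C_A$ such that each grid vertex $y$ at time $jT$ satisfies
\[
\pr(y\text{ is not sound}\mid\cF_{jT})\le C_A\,(d(y)+2)^{-A}.
\]
\end{prop}
\begin{proof}
We may assume that $d:=d(y)$ is large. The expected number of successors $y'$ is $e^T$, and $\E\sum_{y'}\omega(y,y')^{-8A}<\infty$ by~\eqref{eq:mto}. So all successors have weight at least $d^{-1/8}$, except with probability $C_Ad^{-A}$. By~\eqref{eq:anchor}, with an error of the same order, $x(y)$ and all the $x(y')$ have weight at least $d^{-1/4}$ relative to $y$.

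Condition on such a genealogy. By Lemma~\ref{lem:tree}, each anchor lies in one equivalence class, except with probability $Ce^{-cd^{3/4}}$. For a successor $y'$, choose a child of $x(y)$ and a child of $x(y')$, in their regular trees, with neither descending from the other. This is possible because $b\ge2$. Both have weight at least $wd^{-1/4}$. By Lemma~\ref{lem:bridge}, some neighbor of $y$ bridges their subtrees, except with probability $e^{-c\sqrt d}$. Sum over the successors.
\end{proof}

\begin{cor}\label{cor:heavy}
\leavevmode
\begin{enumeratea}
\item Let $u\in V_t$ have ancestor $y$ at time $JT\le t$. If all grid ancestors of $u$ at times in $[JT,t]$ are sound, then every ray of $\cA(y)$ passes through the component of $u$.
\item Almost surely, for every $\eps>0$ and all large $j$, every grid vertex at time $jT$ of degree at least $e^{\eps jT}$ is sound.
\item Almost surely, the heavy rays lie in countably many equivalence classes.
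\end{enumeratea}
\end{cor}
\begin{proof}
For a), let $y'$ be a descendant of $u$ at the first grid time after $t$. The rays of $\cA(y')$ pass through $u$, and successive uses of soundness make them equivalent to those of $\cA(y)$. For b), the expected number of exceptions at time $jT$ is at most $C_A|V_0|e^{(1-A\eps)jT}$, which is summable if $A>1/\eps$. By a) and b), each heavy ray is equivalent to the rays of some anchor. There are countably many anchors, so c) follows.
\end{proof}

\section{Giant components and connectivity}\label{sec:giant}

\subsection{Proof of Theorem~\ref{thm:giant}}\label{ssec:pf-giant}
\emph{Step 1: the limits.} Condition~\eqref{eq:biggins} holds at $\alpha=0$, and $\mathsf W_0$ has total mass $W$. Put $\nu:=\mathsf W_0/W$, and identify a set of vertices with the rays through it. Given the history up to $G_n$, the $\nu$-masses of its vertices are $n$ independent exponential variables divided by their sum. In particular, $\nu$ has no atoms. For a vertex set $U$ determined by this history,
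\[
\pr\bigl(\bigl|\nu(U)-|U|/n\bigr|>n^{-1/3}\bigr)\le Ce^{-cn^{1/3}}.
\]
By Borel--Cantelli, $\nu(U)-|U|/n\to0$ uniformly over the components of $G_n$ and its set of non-isolated vertices.

By~\ref{F1}, the components define successively finer partitions of the rays. The mass $a_n(\xi)$ of the block containing $\xi$ decreases to the mass of its equivalence class. The number of blocks of mass greater than $x$ is $\int a_n^{-1}\mathbf 1_{\{a_n>x\}}\,d\nu$. By bounded convergence, it tends to the corresponding number of classes for all but countably many $x>0$. Hence $m_k$ exists and is the $k$th largest mass of a class.

\emph{Step 2: $q\ge q_c$.} By Lemma~\ref{lem:rec} and~\eqref{eq:rays}, $\nu$-almost every ray is isolated at arbitrarily large times. Such a ray is equivalent only to itself, so $m_1=0$.

Suppose $q>q_c$. Let $B_t$ count the vertices of $V_t$ whose line was never isolated during $[t/2,t]$. Then $\E B_t\le Ce^{(1-c)t}$ by Lemma~\ref{lem:rec} and~\eqref{eq:mto}. By~\ref{F1}, a component containing any other vertex descends from a single vertex of $V_{t/2}$. These families have geometric sizes with mean $e^{t/2}$. So almost surely, for all large integers $t$, every component has at most $t^2(e^{(1-c)t}+e^{t/2})$ vertices. Also, for large $t$, no vertex has more than $t^2$ descendants one time unit later. Since $|V_t|\sim We^t$, this proves a).

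\emph{Step 3: $q<q_c$.} By Lemma~\ref{lem:growth} and~\eqref{eq:rays}, $\nu$-almost every ray is heavy or, if $r=0$, eventually isolated. Corollary~\ref{cor:heavy} then gives
\[
\sum_km_k=\nu(\text{heavy rays}).
\]
This equals one if $r>0$. If $r=0$, it is the mass of the rays that are never isolated, which equals $\lim_nN^+(n)/n$ by Step 1.

Let $r=0$, and suppose first that the seed is an edge. By Lemma~\ref{lem:growth} and~\eqref{eq:rays}, we have $\E(W\sum_km_k)=2\Lambda'(0)/p$. The variable $W$ has mean two and is independent of the jump chain, so the stated formula follows. In particular, the heavy rays have positive mass with some probability $c>0$.

For a general seed, the graph has an edge at every time. The descendants of that edge and of its endpoints form a copy of the process started from one edge. So the conditional probability, given $\cF_t$, that the heavy rays have positive mass is always at least $c$. By L\'evy's zero--one law, $m_1>0$ almost surely.\qed

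\subsection{Proof of Theorem~\ref{thm:conn}}\label{ssec:pf-conn}
\emph{Step 1: $q>\qcon$.} Let $\alpha$ minimize $\Lambda$ on $(-\infty,0]$. Then $\Lambda'(\alpha)\le0$ and $\alpha\Lambda'(\alpha)=0<\Lambda(\alpha)$. By Lemma~\ref{lem:rec} and~\eqref{eq:rays}, almost surely some ray is isolated at arbitrarily large times. Its block shrinks infinitely often, so the number of components tends to infinity.

Every component has positive $\nu$-mass. If $q<q_c$ and $r>0$, then $\sum_km_k=1$, so every component contains a class of positive mass. Hence all $m_k$ are positive.

\emph{Step 2: $q\le\qcon$.} Now the minimizer is $-\theta<0$, with $\Lambda(-\theta)\le0$ and $\Lambda'(-\theta)=0$. Since $\Lambda(-\theta)>1-p\theta$, we have $\theta>1$. Put $f:=f_{-\theta}$. By Lemma~\ref{lem:drift}, there is $k_0$ with
\[
(\cL_0+1)f(k)\le-(k+2)^{-\theta-1}\qquad\text{for }k>k_0 .
\]
Let $\tau$ be the first time that $D_t\le k_0$. Optional stopping and Fatou's lemma give
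\[
\E^0_k\bigl(e^\tau f(D_\tau);\tau<\infty\bigr)+\E^0_k\int_0^\tau e^t(D_t+2)^{-\theta-1}\,dt\le f(k).
\]
The chain leaves a state $d$ at rate at most $d+2$. So it spends expected time at least $c/(d+2)$ there during the next $T$ time units. Therefore
\begin{equation}\label{eq:green}
\E^0_k(e^\tau;\tau<\infty)+\sum_{j\ge0}e^{jT}\,\E^0_k\bigl((D_{jT}+2)^{-\theta-2};jT<\tau\bigr)\le Cf(k).
\end{equation}

Consider the descendants of an initial vertex of degree $k>k_0$. The first term in~\eqref{eq:green} is the expected number of vertices at which a line first reaches degree at most $k_0$. This follows from~\eqref{eq:mto} with $F=e^{\tau-t}\mathbf 1_{\{\tau\le t\}}$, on letting $t\to\infty$. By Proposition~\ref{prop:sound}, the second term bounds, up to a constant, the expected number of unsound grid vertices on lines that have not yet done so. Hence
\begin{equation}\label{eq:allsound}
\pr(\text{some grid vertex is not sound})\le C\sum_{y\in V_0}f(d(y)),
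\end{equation}
with $C$ independent of the initial graph.

With positive probability, the first steps replace every seed vertex by $m$ descendants and delete no edge. The resulting graph is connected, has $O(m)$ vertices, and has minimum degree at least $m$. Restart time there. The right side of~\eqref{eq:allsound} is $O(m^{1-\theta}\sqrt{\log m})$, which is less than one for large $m$.

If all grid vertices are sound, Corollary~\ref{cor:heavy} shows that the descendants of each initial vertex lie in one component at all times. By~\ref{F2}, adjacent initial vertices give the same component. So the graph stays connected, and it was connected before the restart by~\ref{F1}.\qed

\section{The pruned graph}\label{sec:pruned}

Let $r=0$ and let the seed be an edge. For $q<q_c$, Theorem~\ref{thm:pruned} follows from Theorem~\ref{thm:giant}. We therefore assume $q\ge q_c$.

\subsection{The number of non-isolated vertices}
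Let $N_t^+$ and $E_t$ be the numbers of non-isolated vertices and of edges at time $t$. Both are nondecreasing by~\ref{F2}. A vertex of degree $k$ has on average
\[
h_k(t):=e^t\,\pr^0_k(D_t>0)
\]
non-isolated descendants after time $t$. Write $h:=h_1$, which is nondecreasing. Given $S$, the edges at a line evolve independently. Together with the Markov property, this gives
\begin{equation}\label{eq:h}
0\le h_{k+1}-h_k\le h,\qquad h(s)h(t)\le h(s+t)\le e^sh(t).
\end{equation}

\begin{lem}\label{lem:h}
We have $h(t)=e^{\beta t+o(t)}$. If $q\ge\qpr$, then for each fixed $K$ and all large $t$,
\[
h(t-K)\le5e^{-2pK}h(t).
\]
\end{lem}
\begin{proof}
Let $\alpha$ minimize $\Lambda$ on $[0,1]$. The probability in~\eqref{eq:surv} is at most $\min\{1,e^{S_t}\}\le e^{\alpha S_t}$, so $h(t)\le e^{\beta t}$. Changing measure in~\eqref{eq:surv} gives
\[
h(t)=e^{\beta t}\,\E^\alpha\frac{e^{(1-\alpha)S_t}}{1+p\int_0^te^{S_t-S_s}\,ds}.
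\]
If $\Lambda'(\alpha)=0$, then $\sup_{s\le t}|S_s|\le t^{2/3}$ with probability tending to one. Otherwise $\alpha=1$ and $\Lambda'(1)<0$, and then $\sup_{s\le t}(S_t-S_s)\le t^{2/3}$ with probability tending to one. In both cases the expectation is at least $e^{-o(t)}$.

If $q\ge\qpr$, then $\alpha=1$. Time reversal gives $e^{-2pt}h(t)=\E^1(1/A_t)$, where $A_t:=1+p\int_0^te^{S_s}ds$. On the event $\{S_{t-K}\le-pK\}$ we have $A_t\le A_{t-K}+1\le2A_{t-K}$. Both this event and $1/A_{t-K}$ are increasing in the Poisson process of resets. By Harris' inequality,
\[
\E^1(1/A_t)\ge\tfrac12\,\pr^1(S_{t-K}\le-pK)\,\E^1(1/A_{t-K}).
\]
By the central limit theorem, the probability exceeds $2/5$ for large $t$.
\end{proof}

\begin{lem}\label{lem:count}
We have $\E(N_t^+)^2\le Ch(t)^2$ and $\E E_t^2\le Ce^{4pt}$. Both $N_t^+/h(t)$ and $h(t)/N_t^+$ are tight.
\end{lem}
\begin{proof}
A direct computation gives $(\cL_0+1)k=2pk$ and $(\cL_0+1)k^2=(2p+\chi)k^2+ck$. Thus
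\[
Q(s):=\E\sum_{v\in V_s}d(v)^2\le C(1+s)e^{(2p+\chi_+)s}.
\]
Note that $\chi=p^2-2(1-\rho_0)(1-\rho_1)\le p^2$. When $v$ splits, $E_s$ increases by at most $d(v)$. So the martingale $e^{-2ps}E_s$ has variance at most $\int_0^\infty e^{-4ps}Q(s)\,ds<\infty$.

As in~\cite{DMMT}, consider the martingale
\[
\E(N_t^+\mid\cF_s)=\sum_{v\in V_s}h_{d(v)}(t-s),\qquad 0\le s\le t .
\]
By~\eqref{eq:h}, it jumps by at most $3d(v)h(t-s)$ when $v$ splits. Hence
\[
\var N_t^+\le9\int_0^tQ(s)h(t-s)^2\,ds\le9h(t)^2\int_0^\infty\frac{Q(s)}{h(s)^2}\,ds .
\]
The last integral is finite if $2\beta>2p+\chi_+$. Convexity gives $\beta\ge2p-\chi_+$, so it suffices that $2p>3p^2$. This holds because $p+\log p\le p+\log(\rho_0\rho_1)=\Lambda'(0)\le0$, which forces $p<2/3$.

Since $\E N_t^+=2h(t)$, the Paley--Zygmund inequality gives $\pr(N_t^+\ge h(t))\ge c$. The size of a maximum matching is nondecreasing by~\ref{F2}. In each unit of time it increases with conditional probability bounded below, so it tends to infinity. Finally, $k$ disjoint edges at time $s$ start independent copies of the process on disjoint vertex sets. Given such edges, $N_t^+\ge h(t-s)\ge e^{-s}h(t)$ with probability at least $1-(1-c)^k$.
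\end{proof}

\subsection{Most vertices have a neighbor of large degree}
Suppose $q<\qpr$, and put $\delta:=\Lambda'(1)/3>0$. Call $v\in V_t$ \emph{$J$-heavy} if its line has degree at least $e^{\delta s}$ at every time $s\in[JT,t]$. Let $U_t^J$ count the non-isolated vertices at time $t$ with no $J$-heavy neighbor.

\begin{lem}\label{lem:neighbor}
We have $\lim_{J\to\infty}\sup_{t\ge JT}\E U_t^J/h(t)=0$.
\end{lem}
\begin{proof}
Let $u$ be the distinguished line under $\pr^0$, and let $\pr^*$ be $\pr^0$ conditioned on $D_t>0$. By~\eqref{eq:mto}, we must show that $u$ has a $J$-heavy neighbor at time $t$ with $\pr^*$-probability close to one.

\emph{Step 1: $u$ splits many times early on.} Given the line, $D_K$ has mean at most $e^{pK}$. So for $t\ge K$, \eqref{eq:h} gives
\begin{equation}\label{eq:early}
\pr^*(u\text{ has fewer than }m\text{ splits by time }K)\le e^{(1+p)K}\,\pr(\mathrm{Poisson}(2K)<m).
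\end{equation}
For fixed $m$ this tends to zero as $K\to\infty$, because $p<1$.

\emph{Step 2: choosing a neighbor.} Condition on the line $u$. Call an edge at $u$ \emph{successful} if it has a descendant at $u$ at time $t$, and let $\pi_s$ be the probability of this for an edge at time $s$. Starting from the seed, follow a successful edge, choosing side $0$ whenever a split of the far endpoint yields two successful edges. Let $v$ be the line of the far endpoint.

Conditioning on success leaves the rates of splits with marks $\{0\}$ and $\{1\}$ unchanged. A duplication with a successful edge on side $0$ has rate $p\pi_s/\pi_s=p$. A duplication with a successful edge only on side $1$ has rate $p(1-\pi_s)$. So the steps of $v$ form independent Poisson processes, with rate $\rho_0$ for type $0$ and rate $\rho_1-p\pi_s$ for type $1$. Adding steps of type $1$, and continuing beyond time $t$, we obtain an environment $\widetilde S$ that has the law of $S$ under $\pr^1$ and is independent of $u$.

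At a step of type $i$ of $u$, the chosen edge is duplicated with probability $p/\rho_i\ge p$, independently of the other steps and of $\widetilde S$. The sibling $z$ created at that step is then a neighbor of $v$. The genealogy below $z$, and the marks between its descendants and $v$, play no role in the conditioning or in the choice of $v$. Hence the number of descendants of $z$ adjacent to $v$ dominates the degree process started from one edge in the environment $\widetilde S$. Given $\widetilde S$, these lower bounds can be taken independent for different siblings.

\emph{Step 3: one sibling suffices.} Let $\varphi_\gamma(s)$ be the conditional probability, given $\widetilde S$, that such a process started at time $s$ is at least $\gamma e^{2\delta(s'-s)}$ at all times $s'\ge s$. Its law does not depend on $s$. Given $\eta>0$, Lemma~\ref{lem:growth} provides $\gamma>0$ with $\pr(\varphi_\gamma(s)\le\gamma)\le\eta$.

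Suppose $u$ has $m$ splits by time $K$. By Markov's inequality, $\varphi_\gamma>\gamma$ at half or more of these times, except with probability $2\eta$. Therefore, except with probability $2\eta+(1-p\gamma)^{m/2}$, the degree of $v$ is at least $\gamma e^{2\delta(s-K)}$ for all $s\in[K,t]$. Choose $m$ large, then $K$ large in~\eqref{eq:early}. For all sufficiently large $J$, this degree bound makes $v$ a $J$-heavy neighbor.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pruned}}
The time at which $|V_t|$ reaches $n$ differs from $\log n$ by a tight amount. By Lemma~\ref{lem:count} and~\eqref{eq:h}, the time at which $N_t^+$ reaches $n$ differs from $h^{-1}(n)$ by a tight amount. So it suffices to prove the comparisons simultaneously for all $s\in[t-A,t]$, with $A$ fixed and $t\to\infty$. On this interval $N_s^+\ge N_{t-A}^+$, and $h(t)/N^+_{t-A}$ is tight.

\emph{Part} a). Choose one ray from the anchor of each vertex of $V_{JT}$. Let $B_s^J$ count the non-isolated vertices at time $s$ outside the components met by these rays. By~\ref{F1} and~\ref{F2}, $B_s^J$ is nondecreasing in $s$. By Corollary~\ref{cor:heavy}, with probability tending to one as $J\to\infty$, every $J$-heavy vertex lies in one of these components. On that event,
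\[
\sup_{s\in[t-A,t]}B_s^J\le U_t^J .
\]
By Lemma~\ref{lem:neighbor}, the right side is less than $\eps N_{t-A}^+$ with probability close to one when $J$ is large, uniformly in large $t$. There are at most $|V_{JT}|$ such components, and this number does not depend on $t$. This proves the first assertion. The exponent $\beta$ then follows from Lemmas~\ref{lem:h} and~\ref{lem:count}.

\emph{Part} b). For a component $\Gamma$ at time $K$, let $e(\Gamma)$ be its number of edges. We first show that
\begin{equation}\label{eq:edges}
Z_K:=e^{-4pK}\sum_\Gamma e(\Gamma)^2\longrightarrow0\quad\text{in probability.}
\end{equation}
Fix $K'$. Consider the edges at time $K$ whose ancestor did not form a whole component at any time in $[K',K]$. By Lemma~\ref{lem:edge}, their expected number is $o(e^{2pK})$ as $K\to\infty$. A component containing any other edge descends from a single edge at time $K'$. By Lemma~\ref{lem:count}, the squared sizes of these edge families have expected sum at most $Ce^{2pK'}e^{4p(K-K')}$. Letting $K\to\infty$ and then $K'\to\infty$ gives $e^{-2pK}\max_\Gamma e(\Gamma)\to0$ in probability. Since $e^{-2pK}E_K$ has mean one, \eqref{eq:edges} follows.

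Let $N_t^+(\Gamma)$ count the non-isolated descendants of $\Gamma$ at time $t$. It is at most a sum of $e(\Gamma)$ variables, each distributed as $N^+_{t-K}$. By Minkowski's inequality and Lemmas~\ref{lem:h} and~\ref{lem:count}, for all large $t$,
\[
\E\Bigl(\max_\Gamma N_t^+(\Gamma)^2\Bigm|\cF_K\Bigr)\le Ch(t-K)^2\sum_\Gamma e(\Gamma)^2\le25C\,Z_K\,h(t)^2 .
\]
By~\ref{F1} and~\ref{F2}, $\max_\Gamma N_t^+(\Gamma)$ bounds the size of the largest component at every time in $[K,t]$. Let $t\to\infty$ and then $K\to\infty$.\qed

\end{document}
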